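\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Inv}{\mathcal I}
\newcommand{\I}{\mathbf I}
\newcommand{\E}{\mathbf E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dloc}{\dim_{\rm loc}}

\begin{document}

\title[A short proof of exact dimensionality for affine IFS]
{A short proof of exact dimensionality for affine iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Iterated function systems, self-affine measures, exact dimensionality,
Ledrappier--Young formula, conditional information}
\subjclass[2020]{28A80, 37C45}

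\begin{abstract}
Let $m$ be a shift-invariant measure, and let $\mu$ be its image under the coding map of an
affine iterated function system on $\R^d$ that contracts on average. Feng proved that the local
dimension of $\mu$ exists almost everywhere, and that for ergodic $m$ it is a constant given by a
Ledrappier--Young formula. We give a short proof of this theorem in its full generality, including
singular matrices and non-ergodic measures. Apart from the classical ergodic theorems, the proof
uses the chain rule for information and an elementary inequality for likelihood ratios. It needs
no covering lemma, induced transformation or transverse dimension. Feng's formulas for slices and
projections follow by the same method.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

\subsection{Background and the main result}

Fix a finite set $\Lambda$ and maps
$$
S_j(z)=M_jz+a_j,\qquad j\in\Lambda,
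$$
where the $M_j$ are arbitrary real $d\times d$ matrices and $a_j\in\R^d$. The family
$\mathcal S=\{S_j\}_{j\in\Lambda}$ is called an \emph{affine iterated function system} (IFS). Let
$\sigma$ be the left shift on $\Sigma=\Lambda^{\Z}$, and let $m$ be a $\sigma$-invariant Borel
probability measure. For $x\in\Sigma$ put
$$
A_n(x)=M_{x_0}\cdots M_{x_{n-1}},\qquad B_n(x)=M_{x_{-n}}\cdots M_{x_{-1}}=A_n(\sigma^{-n}x).
$$
Our only assumption is that $\mathcal S$ is \emph{average contracting} with respect to $m$, meaning
that $\lim_n\frac1n\log\|A_n(x)\|<0$ for $m$-a.e.\ $x$. By the root test, the \emph{coding map}
$$
\pi x=\lim_{n\to\infty}S_{x_0}\circ\cdots\circ S_{x_n}(0)=\sum_{n\ge0}A_n(x)a_{x_n}
$$
is then defined almost everywhere, and $\pi x=S_{x_0}(\pi\sigma x)$. We study the measure
$\mu=\pi_*m$.

The \emph{local dimension} of a measure $\nu$ on $\R^d$ at a point $z$ is
$$
\dloc(\nu,z)=\lim_{r\to0}\frac{\log\nu(B(z,r))}{\log r},
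$$
provided the limit exists; here $B(z,r)$ is the closed ball. One calls $\nu$ \emph{exact
dimensional} if the limit exists and is constant $\nu$-a.e. The constant is then the Hausdorff
dimension $\dim_{\rm H}\nu$; see \cite{Young}. The aim of this paper is a simple proof of the
following theorem of Feng \cite[Theorem 1.2]{Feng}.

\begin{thm}\label{thm-main}
Let $\mathcal S$ be average contracting with respect to $m$, and let $\mu=\pi_*m$.
\begin{itemize}
\item[(i)] The local dimension of $\mu$ exists at $\mu$-almost every point.
\item[(ii)] If $m$ is ergodic, then $\mu$ is exact dimensional, and its dimension is given by the
Ledrappier--Young formula \eqref{e-LY} below.
\end{itemize}
\end{thm}

The model for this result is the work of Ledrappier and Young \cite{LY} on diffeomorphisms. For
affine IFSs, the first cases were the carpets and sponges of Bedford \cite{Bedford}, McMullen
\cite{McMullen} and Kenyon and Peres \cite{KP}. Feng and Hu \cite{FH} allowed arbitrary overlaps
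when the maps are conformal or have commuting linear parts. B\'ar\'any \cite{Barany} and B\'ar\'any
and K\"aenm\"aki \cite{BK} treated non-commuting matrices under further hypotheses; the results of
\cite{BK} cover Bernoulli measures for all invertible contracting systems in the plane. The general
case was settled in \cite{Feng}.

Analogous theorems have since been proved for Furstenberg measures, by Rapaport \cite{Rapaport} and
by Ledrappier and Lessa \cite{LL}, and for stationary measures of random diffeomorphisms, by Brown
and Rodriguez Hertz \cite{BRH}, Brown and Lee \cite{BL} and, in the case of a single exponent,
Mukherjee \cite{Mukherjee}.

As far as we know, the existing proofs that allow overlaps and several exponents all follow the
scheme of \cite{LY}. In \cite{Feng} this scheme has three parts. The first bounds from below the
transverse dimensions of a chain of conditional measures. It uses differentiation of measures, a
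maximal inequality, Maker's ergodic theorem, the Oseledets splitting for singular matrices
\cite{FLQ}, and an induced transformation that controls the angles of the splitting. The second part
is a counting argument for upper local dimensions, and the third is a slicing argument for lower
local dimensions. An induction along the chain combines the three.

Our proof uses none of these parts. Let $Y_n$ be the position of $\pi x$, rounded to precision
$e^{-n}$. We ask how much information the letters $x_0,x_1,\dots$ still carry when $Y_n$ and the
earlier letters are known. Let $\lambda_i$ be the Lyapunov exponents, and suppose that
$$
n/|\lambda_{i+1}|<k<n/|\lambda_i|.
$$
Given the letters before $x_k$, knowing $Y_n$ is then nearly the same as knowing $\pi\sigma^kx$
modulo the $i$-th Oseledets subspace (Lemma \ref{lem-geom}). So in this range each letter should
carry a fixed amount $h_i$ of information on average. We prove this in Proposition \ref{pro-block}.
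Summing over $k$ gives the existence of the local dimension and its value at the same time.

Both inequalities in Proposition \ref{pro-block} come from one fact: a wrong probability model cannot
do exponentially better than the true one (Lemma \ref{lem-code}). This fact is standard in information
theory; see Barron \cite{Barron}. Our use of it is modelled on Algoet and Cover's sandwich proof of
the Shannon--McMillan--Breiman theorem \cite{AC}, with a continuous predictor in place of their Markov
approximation. A related use of comparison weights, within the scheme of \cite{LY}, appears in Tong's
estimate of transverse dimensions for $C^1$ diffeomorphisms \cite{Tong}. Cutting a word at the times
$n/|\lambda_i|$ goes back to the approximate squares of \cite{Bedford,McMullen,KP}. The partitions
$\xi_i$ below are Feng's, and Lemmas \ref{lem-temp} and \ref{lem-part} restate facts from
\cite[Sections 3 and 4]{Feng}. We prove these too, so that no result of \cite{Feng} is assumed.

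\subsection{Dimension formulas}\label{S-DF}

By Oseledets' theorem (Theorem \ref{thm-ose}), for a.e.\ $x$ the limit
$$
\lambda(x,v)=\lim_{n\to\infty}\frac1n\log\|B_n(x)v\|\in[-\infty,\infty)
$$
exists for every $v\in\R^d$. List its \emph{finite} values as
$\lambda_1(x)>\dots>\lambda_{s(x)}(x)$, where $0\le s(x)\le d$, and put $\lambda_i(x)=-\infty$ for
$i>s(x)$. These numbers are negative (Lemma \ref{lem-rates}). For $0\le i\le d$ let
$$
V^i_x=\{v\in\R^d:\ \lambda(x,v)\le\lambda_{i+1}(x)\},
$$
and let $P^i_x$ be the orthogonal projection with kernel $V^i_x$. Thus $P^0_x=0$. All these objects
depend only on the past $x^-=(x_j)_{j<0}$.

Let $\xi_i$ be the partition of $\Sigma$ into the fibres of the map
\begin{equation}\label{e-U}
U^i(x)=(x^-,\,P^i_x\pi x).
\end{equation}
So $x$ and $y$ lie in the same atom when $y^-=x^-$ and $\pi y-\pi x\in V^i_x$. Let $\G^i$ be the
corresponding $\sigma$-algebra, that is, the one generated by $U^i$. Let $\Inv$ be the
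$\sigma$-algebra of invariant sets, and define
$$
f_i=\I(x_0\mid\G^i),\qquad h_i=\E(f_i\mid\Inv),
$$
where $\I$ denotes conditional information (Section \ref{S-info}). The integral of $f_i$ is the
conditional entropy $H_m(x_0\mid\G^i)\le\log|\Lambda|$. Finally, for $0\le j\le s(x)$ put
$$
D_j(x)=\sum_{i=1}^{j}\frac{h_i(x)-h_{i-1}(x)}{\lambda_i(x)},\qquad D(x)=D_{s(x)}(x).
$$
Theorem \ref{thm-main} is contained in the next statement.

\begin{thm}\label{thm-formula}
For $m$-a.e.\ $x$ we have $\dloc(\mu,\pi x)=D(x)$. In particular, if $m$ is ergodic, then $s$,
$\lambda_i$ and $h_i=H_m(x_0\mid\G^i)$ are constants, $\mu$ is exact dimensional, and
\begin{equation}\label{e-LY}
\dim_{\rm H}\mu=\sum_{i=1}^{s}\frac{h_i-h_{i-1}}{\lambda_i}.
\end{equation}
\end{thm}

This is the formula of \cite[Theorem 1.3]{Feng}. There a possible exponent $-\infty$ is also counted,
and it contributes zero to the sum.

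Applications often need the dimensions of slices and projections as well; see for instance
\cite{LPZ}. The method gives these with little extra work. Let $m^{\xi_l}_x$ be the conditional
measures of $m$ given $\G^l$.

\begin{thm}\label{thm-slices}
For $m$-a.e.\ $x$ and all $0\le l\le j\le s(x)$,
\begin{align}
\dloc\big(\pi_*m^{\xi_l}_x,\ \pi x\big)&=D(x)-D_l(x),\label{e-s1}\\
\dloc\big((P^j_x\pi)_*m^{\xi_l}_x,\ P^j_x\pi x\big)&=D_j(x)-D_l(x),\label{e-s2}\\
\dloc\big((P^j_x)_*\mu,\ P^j_x\pi x\big)&=D_j(x).\label{e-s3}
\end{align}
\end{thm}

For ergodic $m$ it follows that almost all the measures in \eqref{e-s1} and \eqref{e-s2} are exact
dimensional, and we recover \cite[Theorem 1.4]{Feng}.

\subsection{Organization of the paper}

Section \ref{S-2} contains the likelihood inequality and the ergodic theorems that we quote. Section
\ref{S-3} gives the growth estimates for $\pi$ and $A_n$. The key proposition is proved in Section
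\ref{S-4}, and Theorems \ref{thm-main} and \ref{thm-formula} are deduced in Section \ref{S-5}.
Section \ref{S-6}, which is not needed for the main result, proves Theorem \ref{thm-slices}.

\section{Preliminaries}\label{S-2}

Functions on $\Sigma$ are regarded as random variables on $(\Sigma,m)$, and relations between them are
meant almost everywhere. For two sequences of functions we write
$$
F_n\lesssim G_n\quad\text{if}\quad\limsup_{n\to\infty}\frac{F_n-G_n}{n}\le0,
$$
and $F_n\approx G_n$ if $F_n\lesssim G_n\lesssim F_n$. Integer parts of vectors are taken
coordinatewise.

\subsection{Conditional information}\label{S-info}

Let $Z$ be a random variable with countably many values, and let $\A$ be a sub-$\sigma$-algebra. With
$p(z)=m(Z=z\mid\A)$, the \emph{conditional information} is
$$
\I(Z\mid\A)=-\log p(Z)\in[0,\infty).
$$
We write $\I(Z)$ when $\A$ is trivial, and $\A\vee Z$ for the $\sigma$-algebra generated by $\A$ and
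$Z$. We shall use the identity $\I(Z\mid\A)\circ\sigma=\I(Z\circ\sigma\mid\sigma^{-1}\A)$ and the
\emph{chain rule}
$$
\I(Z,Z'\mid\A)=\I(Z\mid\A)+\I(Z'\mid\A\vee Z);
$$
see \cite{Parry}. The following lemma is the conditional form of the inequality used in
\cite{Barron,AC}.

\begin{lem}\label{lem-code}
For each $n$, let $Z_n$ be a random variable with countably many values and $\A_n$ a
sub-$\sigma$-algebra. Let $q_n(z)\ge0$ be $\A_n$-measurable weights with $\sum_zq_n(z)\le1$. Then
$$
\I(Z_n\mid\A_n)\lesssim-\log q_n(Z_n).
$$
\end{lem}

\begin{proof}
Put $p_n(z)=m(Z_n=z\mid\A_n)$ and $R_n=q_n(Z_n)/p_n(Z_n)$. Then
$$
\E(R_n\mid\A_n)=\sum_{z:\ p_n(z)>0}q_n(z)\le1,
$$
so $m(R_n>n^2)\le n^{-2}$. By the Borel--Cantelli lemma, almost surely $\log R_n\le2\log n$ for all
large $n$.
\end{proof}

\begin{cor}\label{cor-code}
Let $Z_n$ and $\A_n$ be as above.
\begin{itemize}
\item[(i)] If $\A_n'\subset\A_n$, then $\I(Z_n\mid\A_n)\lesssim\I(Z_n\mid\A'_n)$.
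\item[(ii)] If $Z_n$ takes at most $C_n$ values, then $\I(Z_n\mid\A_n)\lesssim\log C_n$.
\item[(iii)] If $Z_n$ has values in $\Z^d$ and $X_n$ is an $\A_n$-measurable vector, then
$\I(Z_n\mid\A_n)\approx0$ on the set $\{\sup_n\|Z_n-X_n\|<\infty\}$.
\item[(iv)] Let $X$ be a random vector in $\R^d$, and let $\nu_x$ be its conditional law given $\A$. At
almost every $x$ where $\frac1n\I(\lfloor e^nX\rfloor\mid\A)$ converges, $\dloc(\nu_x,X(x))$ exists and
equals the limit.
\end{itemize}
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-code}. For (i) take $q_n(z)=m(Z_n=z\mid\A'_n)$, and for (ii) take $q_n=1/C_n$. For
(iii) take $q_n(z)=q(z-\lfloor X_n\rfloor)$, where $q$ is a fixed strictly positive probability vector
on $\Z^d$.

For (iv) let $Z_n=\lfloor e^nX\rfloor$ and $p_n(z)=m(Z_n=z\mid\A)$. Let $q_n(z)$ be the average of
$p_n$ over the $3^d$ points of $z+\{-1,0,1\}^d$. Then
$$
\nu_x\big(B(X,\sqrt d\,e^{-n})\big)\ge p_n(Z_n),\qquad
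\nu_x\big(B(X,e^{-n})\big)\le3^dq_n(Z_n).
$$
By the first inequality, the upper local dimension is at most the limit in question. By the second and
the lemma, the lower local dimension is at least that limit.
\end{proof}

\subsection{Ergodic theorems}

Write $x_{[K,N)}=(x_K,\dots,x_{N-1})$, and let $\F_k$ be the $\sigma$-algebra generated by the letters
$x_j$ with $j<k$. Besides Birkhoff's theorem we quote three classical results. None of them requires
ergodicity.

\begin{thm}[Shannon--McMillan--Breiman; see \cite{Parry}]\label{thm-smb}
The functions $\frac1n\I(x_{[0,n)})$ converge a.e., and the integral of the limit is the entropy
$h_m(\sigma)=\int\I(x_0\mid\F_0)\,dm$.
\end{thm}

\begin{thm}[Kingman \cite{Kingman}; see {\cite[Theorem 1.1]{Ruelle}}]\label{thm-king}
Let $\phi_n\ge0$ be measurable functions such that $\phi_1$ is bounded and
$\phi_{n+k}\le\phi_n\cdot(\phi_k\circ\sigma^n)$. Then $\phi_n^{1/n}$ converges a.e.\ to an invariant
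function $\phi$.
\end{thm}

Since $m$ and $\phi$ are invariant, $(\phi_n\circ\sigma^{-n})^{1/n}$ then tends to $\phi$ in measure,
and hence a.e.\ along a subsequence. Therefore
\begin{equation}\label{e-reverse}
\liminf_{n\to\infty}(\phi_n\circ\sigma^{-n})^{1/n}\le\phi\le
\limsup_{n\to\infty}(\phi_n\circ\sigma^{-n})^{1/n}.
\end{equation}

The third result is the one-sided multiplicative ergodic theorem, applied to $\sigma^{-1}$. It allows
singular matrices.

\begin{thm}[Oseledets \cite{Oseledets}; see {\cite[Theorem 1.6]{Ruelle}}]\label{thm-ose}
For a.e.\ $x$ the limit $\Psi_x=\lim_n(B_n(x)^*B_n(x))^{1/2n}$ exists. Its eigenvalues and their
multiplicities are invariant functions of $x$. For each $v\ne0$, $\|B_n(x)v\|^{1/n}$ converges to the
largest eigenvalue of $\Psi_x$ whose eigenspace is not orthogonal to $v$.
\end{thm}

Thus the positive eigenvalues of $\Psi_x$ are the $e^{\lambda_i(x)}$ with $i\le s(x)$, and $P^i_x$ is a
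spectral projection of $\Psi_x$. In particular $P^i_x$ is $\F_0$-measurable. From
$B_{n+k}(\sigma^kx)=B_n(x)A_k(x)$ we get $\lambda(\sigma^kx,v)=\lambda(x,A_k(x)v)$, and so
\begin{equation}\label{e-ker}
\ker\big(P^i_xA_k(x)\big)=V^i_{\sigma^kx}\qquad(k\ge0,\ 0\le i\le d).
\end{equation}

\subsection{Matrices}

We denote the singular values of a matrix $L$ by $\kappa_1(L)\ge\dots\ge\kappa_d(L)$. Recall that
$\|\wedge^pL\|=\kappa_1(L)\cdots\kappa_p(L)$ and $|\kappa_p(L)-\kappa_p(L')|\le\|L-L'\|$. The
Moore--Penrose inverse $L^+$ is a Borel function of $L$, and $L^+Lv=v$ for $v\perp\ker L$. If $L\ne0$,
then $1/\|L^+\|$ is the least nonzero singular value of $L$.

\section{Growth estimates for average contracting affine IFSs}\label{S-3}

In this section we show that $\pi$ grows subexponentially along orbits, and we transfer the Lyapunov
exponents from $B_k$ to $A_k$.

\begin{lem}\label{lem-temp}
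For a.e.\ $x$ we have $\log(1+\|\pi\sigma^kx\|)=o(k)$.
\end{lem}

\begin{proof}
The functions $\phi_k(x)=(1+\|\pi x\|)/(1+\|\pi\sigma^kx\|)$ satisfy
$\phi_{n+k}=\phi_n\cdot(\phi_k\circ\sigma^n)$, and $\phi_1$ is bounded because
$\pi x=S_{x_0}(\pi\sigma x)$. So $\phi_k^{1/k}$ converges a.e.\ by Theorem \ref{thm-king}. Since $m$ is
invariant, it converges to $1$ in measure.
\end{proof}

\begin{lem}\label{lem-rates}
For a.e.\ $x$ we have $\lambda_1(x)<0$ and
\begin{equation}\label{e-fast}
\limsup_{k\to\infty}\frac1k\log\big\|A_k(x)(\Id-P^i_{\sigma^kx})\big\|\le\lambda_{i+1}(x)
\qquad(0\le i\le d).
\end{equation}
Moreover, if $1\le i\le s(x)$, then
\begin{equation}\label{e-slow}
\|A_k(x)v\|\ge e^{k\lambda_i(x)-o(k)}\|v\|\quad\text{uniformly in }v\perp V^i_{\sigma^kx}.
\end{equation}
\end{lem}

\begin{proof}
Let $\phi_k(x)$ be the norm in \eqref{e-fast}, that is, the norm of $A_k(x)$ on $V^i_{\sigma^kx}$. This
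sequence is submultiplicative by \eqref{e-ker}. Now $\phi_k(\sigma^{-k}x)$ is the norm of $B_k(x)$ on
$V^i_x$. Testing on a basis of $V^i_x$ shows that its exponential growth rate is at most
$\lambda_{i+1}(x)$. So \eqref{e-fast} follows from \eqref{e-reverse}.

Let $\rho_p(x)$ be the product of the $p$ largest eigenvalues of $\Psi_x$, counted with multiplicity.
Theorem \ref{thm-ose}, and \eqref{e-reverse} applied to $\|\wedge^pA_k\|$, give
\begin{equation}\label{e-wedge}
\lim_{k\to\infty}\|\wedge^pA_k(x)\|^{1/k}=\lim_{k\to\infty}\|\wedge^pB_k(x)\|^{1/k}=\rho_p(x).
\end{equation}
For $p=1$ this shows that $\lambda_1<0$. For $1\le i\le s(x)$ and $p=\operatorname{rank}P^i_x$, it shows
that $\kappa_p(A_k(x))^{1/k}\to\rho_p/\rho_{p-1}=e^{\lambda_i}$. Since $\lambda_{i+1}<\lambda_i$,
\eqref{e-fast} implies the same for $\kappa_p(A_k(x)P^i_{\sigma^kx})$. This last number is the minimum
of $\|A_k(x)v\|$ over unit vectors $v\perp V^i_{\sigma^kx}$, and \eqref{e-slow} follows.
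\end{proof}

\section{Conditional information of blocks}\label{S-4}

Throughout this section we fix $i\in\{0,\dots,d\}$ and numbers $0\le\alpha<\beta$. We write
$$
K=\lfloor\alpha n\rfloor,\qquad N=\lfloor\beta n\rfloor,\qquad W=x_{[K,N)},
$$
and, for $k\ge0$,
$$
u_k=P^i_{\sigma^kx}\pi\sigma^kx,\qquad \G^i_k=\sigma^{-k}\G^i=\F_k\vee u_k.
$$
We first compute the information in the block $W$ given $\G^i_K$.

\begin{lem}\label{lem-part}
We have $\G^i_k\vee x_k=\G^i_{k+1}$ for all $k\ge0$, and $\I(W\mid\G^i_K)\approx(N-K)h_i$.
\end{lem}

\begin{proof}
By \eqref{e-ker}, the matrix $L=P^i_xM_{x_0}$ has kernel $V^i_{\sigma x}$. Applying $P^i_x$ to
$\pi x=a_{x_0}+M_{x_0}\pi\sigma x$, we obtain
$$
u_0=P^i_xa_{x_0}+Lu_1,\qquad u_1=L^+(u_0-P^i_xa_{x_0}).
$$
Since $L$ and $P^i_xa_{x_0}$ are $\F_1$-measurable, $\F_1\vee u_0=\F_1\vee u_1$. This is the first
assertion for $k=0$, and the general case follows by shifting. The chain rule now gives
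$\I(W\mid\G^i_K)=\sum_{k=K}^{N-1}f_i\circ\sigma^k$, and Birkhoff's theorem applies.
\end{proof}

Next we bring in the rounded position and the critical times,
$$
Y_n=\lfloor e^n\pi x\rfloor\in\Z^d,\qquad t_0=\infty,\qquad t_j=-1/\lambda_j\quad(j\ge1).
$$
Thus $t_0>t_1>\dots>t_{s+1}=0$. Let
$$
\Omega=\{x:\ t_{i+1}(x)<\alpha<\beta<t_i(x)\}.
$$
The next lemma contains the geometry of the proof. It says that on $\Omega$, for $K\le k<N$ and given
$\F_k$, each of $Y_n$ and $u_k$ nearly determines the other.

\begin{lem}\label{lem-geom}
\begin{itemize}
\item[(i)] On $\{t_{i+1}<\alpha\}$ we have $\I(Y_n\mid\G^i_K)\approx0$.
\item[(ii)] There are $(\F_k\vee Y_n)$-measurable vectors $\hat u_{n,k}$ such that, on $\Omega$,
$$
\lim_{n\to\infty}\ \max_{K\le k<N}\|\hat u_{n,k}-u_k\|=0.
$$
\end{itemize}
\end{lem}

\begin{proof}
The vector $c_k=S_{x_0}\circ\cdots\circ S_{x_{k-1}}(0)$ and the matrix $L_k=A_kP^i_{\sigma^kx}$ are
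$\F_k$-measurable. Since $\pi x=c_k+A_k\pi\sigma^kx$,
$$
\pi x-c_k-L_ku_k=A_k(\Id-P^i_{\sigma^kx})\pi\sigma^kx.
$$
Suppose that $t_{i+1}<\alpha$, that is, $\lambda_{i+1}<-1/\alpha$. By \eqref{e-fast} and Lemma
\ref{lem-temp}, the right-hand side has norm at most $e^{-(k+1)/\alpha}$ for large $k$. Hence, for
large $n$,
\begin{equation}\label{e-key}
\|Y_n-e^n(c_k+L_ku_k)\|\le1+\sqrt d\qquad\text{for all }k\ge K.
\end{equation}
As $c_K+L_Ku_K$ is $\G^i_K$-measurable, (i) follows from Corollary \ref{cor-code}(iii).

For (ii) put $\hat u_{n,k}=L_k^+(e^{-n}Y_n-c_k)$. If $i=0$, then $\hat u_{n,k}=u_k=0$. Let $i\ge1$ and
$x\in\Omega$, so that $i\le s(x)$. By \eqref{e-slow}, for large $k$ we have $\ker L_k=V^i_{\sigma^kx}$
and $\|L_k^+\|\le e^{k/t_i+o(k)}$. In particular $L_k^+L_ku_k=u_k$. So \eqref{e-key} gives, uniformly
in $K\le k<N$,
$$
\|\hat u_{n,k}-u_k\|\le(1+\sqrt d)\,e^{-n}\|L_k^+\|\le e^{-n(1-\beta/t_i)+o(n)}.
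$$
This tends to $0$ because $\beta<t_i$.
\end{proof}

We can now prove the key proposition.

\begin{pro}\label{pro-block}
On $\Omega$ we have
$$
\I(W\mid\F_K\vee Y_n)\approx\I(W\mid\G^i_K\vee Y_n)\approx(N-K)h_i.
$$
\end{pro}

\begin{proof}
Lemma \ref{lem-part}, the chain rule, Lemma \ref{lem-geom}(i) and Corollary \ref{cor-code}(i) show that,
on $\Omega$,
\begin{align*}
(N-K)h_i\approx\I(W\mid\G^i_K)&\le\I(W,Y_n\mid\G^i_K)\\
&\approx\I(W\mid\G^i_K\vee Y_n)\lesssim\I(W\mid\F_K\vee Y_n).
\end{align*}
It remains to prove that $\I(W\mid\F_K\vee Y_n)\lesssim(N-K)h_i$ on $\Omega$. We do so by predicting
each letter $x_k$ from its past and from $\hat u_{n,k}$.

First we choose a predictor that is insensitive to small errors. The map $U=U^i$ of \eqref{e-U} has
values in $\Sigma^-\times\R^d$, where $\Sigma^-$ is the compact metric space of pasts. For
$j\in\Lambda$ write $m(x_0=j\mid\G^i)=\eta_j(U)$, with $\eta_j:\Sigma^-\times\R^d\to[0,1]$ Borel. Thus
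$f_i=-\log\eta_{x_0}(U)$. Fix $\epsilon>0$. Given continuous functions
$g_j:\Sigma^-\times\R^d\to[0,1]$ with compact support, put
$$
\theta_j=\frac{g_j+\epsilon}{\sum_{l\in\Lambda}(g_l+\epsilon)},\qquad f=-\log\theta_{x_0}(U).
$$
Then $\sum_j\theta_j=1$, and each $\log\theta_j$ is bounded and uniformly continuous. If we let
$g_j\to\eta_j$ in $L^1(U_*m)$ for every $j$, then $f$ converges in $L^1(m)$ to
$$
-\log\frac{\eta_{x_0}(U)+\epsilon}{1+\epsilon|\Lambda|}\le f_i+\epsilon|\Lambda|.
$$
So we can fix the $g_j$ in such a way that $\int(f-f_i)^+\,dm\le2\epsilon|\Lambda|$.

Write $\hat u_{n,k}$ as a Borel function of $(x_j)_{j<k}$ and $Y_n$, and consider the product
$$
\prod_{k=K}^{N-1}\theta_{x_k}\big((\sigma^kx)^-,\hat u_{n,k}\big).
$$
For a word $w=w_K\dots w_{N-1}$, let $q_n(w)$ be the value of this product when $w$ is substituted for
$x_{[K,N)}$, while $(x_j)_{j<K}$ and $Y_n$ are held fixed. Then $q_n(w)$ is
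$(\F_K\vee Y_n)$-measurable. Summing over $w_{N-1}$, then over $w_{N-2}$, and so on, gives
$\sum_wq_n(w)=1$. Hence, on $\Omega$,
$$
\I(W\mid\F_K\vee Y_n)\lesssim-\log q_n(W)\approx\sum_{k=K}^{N-1}f\circ\sigma^k
\approx(N-K)\,\E(f\mid\Inv).
$$
The first step is Lemma \ref{lem-code}. The second replaces $\hat u_{n,k}$ by $u_k$, using Lemma
\ref{lem-geom}(ii) and the uniform continuity of the $\log\theta_j$. The third is Birkhoff's theorem.
We conclude that
$$
\limsup_{n\to\infty}\frac{\I(W\mid\F_K\vee Y_n)}{N-K}-h_i\le\E\big((f-f_i)^+\mid\Inv\big)
\quad\text{on }\Omega.
$$
The left-hand side does not depend on $\epsilon$. The right-hand side is non-negative and has integral
at most $2\epsilon|\Lambda|$. So the left-hand side is at most $0$ a.e.\ on $\Omega$.
\end{proof}

\section{Local dimensions of invariant measures}\label{S-5}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-formula}]
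By Corollary \ref{cor-code}(iv), with $X=\pi$ and $\A$ trivial, it suffices to show that
$\I(Y_n)\approx nD$. Fix a rational $\beta>0$, and put $N=\lfloor\beta n\rfloor$ and $W=x_{[0,N)}$. We
work on the set $\{t_1<\beta\}$. As $\beta$ varies, these sets cover almost all of $\Sigma$.

\medskip
\noindent\emph{Step 1: the information in $W$ given $Y_n$.} We claim that
\begin{equation}\label{e-step1}
\lim_{n\to\infty}\frac1n\I(W\mid\F_0\vee Y_n)
=(\beta-t_1)h_0+\sum_{i=1}^s(t_i-t_{i+1})h_i=\beta h_0-D.
\end{equation}
The second equality is summation by parts, since $D=\sum_{i=1}^st_i(h_{i-1}-h_i)$ and $t_{s+1}=0$. For
the first, fix an integer $R\ge1$, divide $[0,\beta]$ into $R$ closed intervals of equal length, and
put $K_r=\lfloor r\beta n/R\rfloor$. By the chain rule,
$$
\I(W\mid\F_0\vee Y_n)=\sum_{r=0}^{R-1}\I\big(x_{[K_r,K_{r+1})}\mid\F_{K_r}\vee Y_n\big).
$$
If the interval corresponding to a term lies in some $(t_{i+1}(x),t_i(x))$, then that term is
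$n\beta h_i(x)/R+o(n)$ by Proposition \ref{pro-block}. Every other interval contains one of the points
$t_1(x),\dots,t_{s(x)}(x),0$, so there are at most $2d+1$ of them. By Corollary \ref{cor-code}(ii), each
of their terms lies between $0$ and $(n\beta/R)\log|\Lambda|+o(n)$. Divide by $n$, and let $n\to\infty$
and then $R\to\infty$. This proves \eqref{e-step1}.

\medskip
\noindent\emph{Step 2: the joint information.} We claim that
\begin{equation}\label{e-step2}
\I(W,Y_n\mid\F_0)\approx Nh_0\approx\I(W,Y_n).
\end{equation}
Apply \eqref{e-key} with $i=0$ and with $\beta$ in the role of $\alpha$. It shows that $Y_n-e^nc_N$
stays bounded. Since $c_N$ is a function of $W$, Corollary \ref{cor-code}(iii) gives
$\I(Y_n\mid\F_0\vee W)\approx0\approx\I(Y_n\mid W)$. So we may drop $Y_n$ from \eqref{e-step2}.

Since $\G^0=\F_0$, Lemma \ref{lem-part} gives $\I(W\mid\F_0)\approx Nh_0$ on all of $\Sigma$. By
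Corollary \ref{cor-code}(i), the limit in Theorem \ref{thm-smb} is therefore at least $h_0$. It has the
same integral as $h_0$, so it equals $h_0$. Thus $\I(W)\approx Nh_0$, and \eqref{e-step2} holds.

\medskip
\noindent\emph{Step 3: subtraction.} By Steps 1 and 2 and the chain rule,
$\I(Y_n\mid\F_0)\approx nD$. Two applications of Corollary \ref{cor-code}(i) now give
\begin{align*}
nD\approx\I(Y_n\mid\F_0)\lesssim\I(Y_n)&=\I(W,Y_n)-\I(W\mid Y_n)\\
&\lesssim Nh_0-\I(W\mid\F_0\vee Y_n)\approx nD.
\end{align*}
Hence $\I(Y_n)\approx nD$, which proves both theorems.
\end{proof}

\section{Slices and projections}\label{S-6}

In this section we prove Theorem \ref{thm-slices}. For the projections we need a stronger form of
\eqref{e-slow}.

\begin{lem}\label{lem-quot}
For a.e.\ $x$ and $1\le i\le s(x)$, the bound \eqref{e-slow} holds with $P^i_xA_k(x)$ in place of
$A_k(x)$.
\end{lem}

\begin{proof}
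We work on an invariant set where $s\ge i$ and $P=P^i_x$ has constant rank $p$. By \eqref{e-ker},
$P^i_xA_k(x)=P^i_xA_k(x)P^i_{\sigma^kx}$. So $\phi_k=\|\wedge^p(PA_k)\|$ is submultiplicative; let
$\phi=\lim_k\phi_k^{1/k}$. We have
$$
\|\wedge^p(B_kA_k)\|\le\|\wedge^pB_k\|\,\phi_k+\|(\wedge^pB_k)(\Id-\wedge^pP)\|\,\|\wedge^pA_k\|.
$$
Choose an orthonormal eigenbasis of $\Psi_x$, ordered by decreasing eigenvalue. Then $\wedge^pP$ is the
orthogonal projection onto the wedge of the first $p$ basis vectors. Testing on the other basic wedges,
we get from Theorem \ref{thm-ose}
$$
\limsup_{k\to\infty}\|(\wedge^pB_k)(\Id-\wedge^pP)\|^{1/k}\le
\rho':=\rho_pe^{\lambda_{i+1}-\lambda_i}<\rho_p.
$$
On the other hand $B_kA_k=A_{2k}\circ\sigma^{-k}$, so $\|\wedge^p(B_kA_k)\|^{1/k}\to\rho_p^2$ in measure
by \eqref{e-wedge}. Hence $\rho_p^2\le\rho_p\max(\phi,\rho')$, and therefore $\phi\ge\rho_p$. It follows
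that
$$
\kappa_p(PA_k)\ge\phi_k/\|\wedge^{p-1}A_k\|\ge e^{k\lambda_i-o(k)}.
$$
This is the assertion, because $\ker(PA_k)=V^i_{\sigma^kx}$ has codimension $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slices}]
As before, $\beta$ is rational, $N=\lfloor\beta n\rfloor$ and $W=x_{[0,N)}$.

\medskip
\noindent\emph{Proof of \eqref{e-s1}.} Fix $l$ and work on $\{t_{l+1}<\beta<t_l\}$. For $i\ge l$ we have
$\F_K\subset\G^l_K\subset\G^i_K$. By Corollary \ref{cor-code}(i), Proposition \ref{pro-block} therefore
also holds when we condition on $\G^l_K\vee Y_n$. Moreover $\G^l\vee x_{[0,K)}=\G^l_K$ by Lemma
\ref{lem-part}. So the subdivision in Step 1 of Section \ref{S-5} gives
\begin{equation}\label{e-l1}
\lim_{n\to\infty}\frac1n\I(W\mid\G^l\vee Y_n)=(\beta-t_{l+1})h_l+\sum_{i=l+1}^s(t_i-t_{i+1})h_i,
\end{equation}
and the right-hand side equals $\beta h_l-(D-D_l)$. By Lemmas \ref{lem-part} and \ref{lem-geom}(i),
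$$
\I(W,Y_n\mid\G^l)=\I(W\mid\G^l)+\I(Y_n\mid\G^l_N)\approx Nh_l.
$$
Subtracting, we obtain
\begin{equation}\label{e-l2}
\I(Y_n\mid\G^l)\approx n(D-D_l),
\end{equation}
and \eqref{e-s1} follows from Corollary \ref{cor-code}(iv).

\medskip
\noindent\emph{Proof of \eqref{e-s2}.} Fix $j$, work on $\{s\ge j\}$, and let
$Y'_n=\lfloor e^nP^j_x\pi x\rfloor$. We claim that Lemma \ref{lem-geom} holds for $Y'_n$ and
$0\le i\le j$, with $t_{j+1}$ replaced by $0$. To see this, replace $c_k$ and $A_k$ in its proof by
$P^j_xc_k$ and $P^j_xA_k$, which are still $\F_k$-measurable. The bound \eqref{e-fast} persists, and for
$i=j$ the matrix in it becomes zero by \eqref{e-ker}. The bound \eqref{e-slow} persists by Lemma
\ref{lem-quot}, since $\|P^j_xv\|\ge\|P^i_xv\|$ for all $v$. This proves the claim.

The variable $Y_n$ entered the proofs of Proposition \ref{pro-block}, \eqref{e-l1} and \eqref{e-l2} only
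through Lemma \ref{lem-geom}. So these statements hold for $Y'_n$, with $s$, $t_{j+1}$ and $D$ replaced
by $j$, $0$ and $D_j$. Since $P^j_x$ is $\G^l$-measurable, the conditional law of $P^j_x\pi x$ given
$\G^l$ is $(P^j_x\pi)_*m^{\xi_l}_x$. Now \eqref{e-s2} follows from Corollary \ref{cor-code}(iv).

\medskip
\noindent\emph{Proof of \eqref{e-s3}.} Work on $\{s\ge j,\ t_1<\beta\}$. The case $l=0$ of the preceding
argument gives
\begin{equation}\label{e-l0}
\I(Y'_n\mid\F_0)\approx nD_j,\qquad \I(W\mid\F_0\vee Y'_n)\approx Nh_0-nD_j.
\end{equation}
For $z\in\Z^d$ consider the set
$$
\Gamma_n(z)=\{y\in\Sigma:\ \|e^nP^j_x\pi y-z\|\le2\sqrt d\},
$$
which depends on $x$ only through $x^-$. Each $y$ belongs to at most $C=C(d)$ of these sets. Put
$\Gamma=\Gamma_n(Y'_n(x))$. This set lies between the preimages, under $P^j_x\pi$, of the balls with
centre $P^j_x\pi x$ and radii $\sqrt d\,e^{-n}$ and $3\sqrt d\,e^{-n}$. So it suffices to show that
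$-\log m(\Gamma)\approx nD_j$. Note that $\Gamma\supset\{y:Y_n(y)=Y_n(x)\}$. In particular
$m(\Gamma)>0$ for a.e.\ $x$.

Apply Lemma \ref{lem-code} to the first quantity in \eqref{e-l0}, with the weights $m(\Gamma_n(z))/C$.
This gives $nD_j\lesssim-\log m(\Gamma)$. Next apply it to the second quantity, with the weights
$m(\Gamma\cap[w])/m(\Gamma)$, where $[w]=\{y:y_{[0,N)}=w\}$. This gives
$$
Nh_0-nD_j\lesssim\log m(\Gamma)-\log m(\Gamma\cap[W])\le\log m(\Gamma)+\I(W,Y_n).
$$
By \eqref{e-step2} we conclude that $-\log m(\Gamma)\lesssim nD_j$, as required.
\end{proof}

\end{document}
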